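# Multiplicative equivariant and global K-theory: uniqueness of the comparison and realization of connective rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz identified the classical equivariant and global algebraic K-theory of symmetric monoidal categories with a construction on Mackey functors. We prove multiplicative versions of his theorems. First, every multiplicative structure on classical global K-theory agrees with the one on Mackey functors, through a unique equivalence. The same holds for a fixed finite group after a normalization. Second, the comparison lifts to rings, including norms. The lift exhibits connective ultra-commutative equivariant and global ring spectra as Dwyer–Kan localizations of ordinary rig categories with group action.

## 1. Introduction

"Category" means ∞-category, and ordinary categories are called 1-categories. "Monoidal" always means symmetric monoidal. Groups are finite, and actions are homotopy coherent. We write $|C|$ for the classifying space of $C$.

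Let $\mathcal S_1$ be the category of monoidal 1-categories and strong monoidal functors, with the tensor product of [GGN]. Objects of $\mathrm{Alg}(\mathcal S_1)$ and $\mathrm{CAlg}(\mathcal S_1)$ are called *rig categories* and *commutative rig categories*. They are 1-categories with a sum, a product, and coherent invertible distributivity constraints.

To $C\in\mathcal S_1^{BG}$ one classically associates a genuine $G$-spectrum $\mathbb K_G(C)$ [GM, Me] and a $G$-global spectrum $\mathbb K_{G\text{-gl}}(C)$ [Sc, L2]. The latter functors form a *global functor* $\mathbb K_{\rm gl}\colon\mathcal S_1^\flat\to\underline{\mathrm{Sp}}_{\rm gl}$, where $\mathcal S_1^\flat(G)=\mathcal S_1^{BG}$. This means that they are natural on the 2-category $\mathrm{Glo}$ of finite groups, homomorphisms and conjugations.

### Previously known results

**Comparison.** Let $N(C)$ be the space-valued Mackey functor $H\mapsto|C^{hH}|$, and let $\ell$ denote levelwise group completion and delooping. Lenz [L1, Theorems 4.1 and 4.5] proved that $\mathbb K_{\rm gl}$ and $\mathbb K_G$ are equivalent to $\ell N$. This comparison does not address products. It is also not unique: the global equivalences form a torsor over $\mathrm{gl}_1\mathbb S$ [L1, Remark 4.2].

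**Realization.** Monoidal 1-categories model all connective spectra (Thomason [T2]) and all $E_\infty$-monoids (Mandell [Md]). Lenz proved the equivariant and global versions [L2, §4.3]. In the global case this says that $N$ is a localization [L1, Corollary 3.19]. These results are additive.

**Products.**

- Multiplicative equivariant machines were constructed on the point-set level in [GMMO, Y1], and on Mackey functors in [BGS]. Norms on the K-theory of stable categories were constructed in [EH, CHLL2, HR].
- Uniqueness of products is known non-equivariantly [Sh, GGN]. As noted in the introduction of [LLP], the argument of [GGN] does not carry over to $G$-spectra.
- Non-equivariantly, Mandell's inverse K-theory functor on $\Gamma$-categories preserves multiplicative structures [El, JY, Y2, Mc].

### New results

The functor $\ell N$ is lax monoidal (§3). Let $P(X)=\coprod_nX^n_{h\Sigma_n}$ be the free monoidal category on $X$.

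**Theorem A (multiplicative comparison).**

1. The category of lax monoidal global functors $\mathcal S_1^\flat\to\underline{\mathrm{Sp}}_{\rm gl}$ whose underlying global functor is equivalent to $\mathbb K_{\rm gl}$ is contractible, and it contains $\ell N$. Thus, for any multiplicative structure on $\mathbb K_{\rm gl}$, the space of monoidal equivalences $\mathbb K_{\rm gl}\simeq\ell N$ is contractible.
2. Fix $G$. Consider pairs $(F,\eta)$, where $F\colon\mathcal S_1^{BG}\to\mathrm{Sp}_G$ is lax monoidal with underlying functor equivalent to $\mathbb K_G$, and $\eta\colon\Sigma^\infty_+X\to F(PX)$ is a monoidal transformation of functors on finite $G$-sets. The space of such pairs is contractible, and it contains $\ell N$ with its canonical $\eta$.

In (2), $\eta$ is not assumed to be an equivalence. Some normalization is necessary for contractibility: a nontrivial central element of $G$ gives a monoidal automorphism of $\ell N$ that is nontrivial on $\ell N(PG)=\Sigma^\infty_+G$.

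For the second theorem, let $\mathcal X$ be one of:

- the category $\mathbb F_G$ of finite $G$-sets (the *equivariant case*);
- the category of finite groupoids with $G$-action (the *$G$-global case*).

Write $\mathrm{Sp}_{\mathcal X}$ for $G$-spectra or $G$-global spectra respectively, and $\mathbb K$ for the corresponding classical K-theory. Let $\mathrm{UCom}_{\mathcal X}$ be the category of ultra-commutative ring spectra: strictly commutative symmetric ring spectra with $G$-action, localized at the $G$-equivariant or $G$-global equivalences. Put
$$\mathrm{Mack}=\mathrm{Fun}^\times(\mathrm{Span}\,\mathcal X,\mathrm{Spc}),\qquad \mathrm{Tamb}=\mathrm{Fun}^\times(\mathrm{Bispan}\,\mathcal X,\mathrm{Spc}).$$
The forward maps in spans and bispans are required to be faithful. No grouplikeness is imposed.

**Theorem B (rig categories model all connective rings).** In both cases, $N$ lifts to functors
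$$\mathrm{Alg}(\mathcal S_1)^{BG}\to\mathrm{Alg}(\mathrm{Mack}),\qquad \mathrm{CAlg}(\mathcal S_1)^{BG}\to\mathrm{Tamb}.$$
After group completion these give lifts of classical K-theory $\mathbb K$ to functors
$$\mathrm{Alg}(\mathcal S_1)^{BG}\to\mathrm{Alg}(\mathrm{Sp}_{\mathcal X,\ge0}),\qquad \mathrm{CAlg}(\mathcal S_1)^{BG}\to\mathrm{UCom}_{\mathcal X,\ge0}.$$
Each of these four functors is a Dwyer–Kan localization at the maps it inverts. Moreover, every diagram in the target indexed by a small 1-category lifts, up to equivalence, to the source.

In particular, every connective commutative $G$-ring spectrum, with all its norms, is the Guillou–May K-theory of an ordinary commutative rig category with $G$-action. Every connective ultra-commutative global ring spectrum (for finite groups) is the global K-theory of a single commutative rig category.

**Methods and credit.** The main tool is a lax monoidal homotopy colimit of monoidal 1-categories that has the correct homotopy fixed points for all finite groups at once (§4). It is modelled on Thomason's homotopy colimit [T1], whose multiplicative properties were first exploited in [BDRR]. Its indexing category is a test category in Grothendieck's sense. The localization criterion in §5 follows Hinich [Hi] and Mazel-Gee [MG].

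Theorem A concerns lax monoidal functors of ∞-categories. It applies to a point-set multifunctor once that has been presented in this form. I do not carry out this translation for the machine of [Y1].

## 2. Results used

We enlarge the universe where necessary.

**(F1) Tensor products** [GGN]. The category $\mathrm{CMon}=\mathrm{CMon}(\mathrm{Spc})$ is an idempotent algebra in $\mathrm{Pr}^L$. The category $\mathcal S=\mathrm{CMon}(\mathrm{Cat})\simeq\mathrm{Cat}\otimes\mathrm{CMon}$ is presentably monoidal. The left adjoint $P$ of the forgetful functor $U\colon\mathcal S\to\mathrm{Cat}$ is monoidal. Both $\mathrm{CMon}$ and $\mathcal S_1$ are full suboperads of $\mathcal S$. For semiadditive $\mathcal C$, composition with $U$ is an equivalence $\mathrm{Fun}^\times(\mathcal C,\mathcal S)\simeq\mathrm{Fun}^\times(\mathcal C,\mathrm{Cat})$.

**(F2) Day convolution** [HA, §2.2.6]. For monoidal $\mathcal C,\mathcal E$ there is an operad $\mathrm{Day}(\mathcal C,\mathcal E)$ such that operad maps $\mathcal Q\to\mathrm{Day}(\mathcal C,\mathcal E)$ are operad maps $\mathcal Q\times\mathcal C\to\mathcal E$. Its objects are functors, its commutative algebras are lax monoidal functors, and
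$$\mathrm{Mul}(F_1,\dots,F_n;F)=\mathrm{Nat}\big(F_1(-)\otimes\dots\otimes F_n(-),\,F(-\otimes\dots\otimes-)\big).$$

The operad $\mathcal S$ is the full suboperad of product-preserving functors in $\mathrm{Day}(\mathrm{Span}\,\mathbb F,\mathrm{Cat})$, where $\mathbb F$ denotes finite sets [CHLL1]. By [HA, 2.4.1.7], an operad map $\mathcal Q\to\mathcal S$ is therefore a diagram of categories on $(\mathcal Q\times\mathrm{Span}\,\mathbb F)^\otimes$ in which certain finite cones are products. In particular, product-preserving endofunctors of $\mathrm{Cat}$ naturally induce lax monoidal endofunctors of $\mathcal S$.

**(F3) Mackey models** [CMNN, Appendix A], [LLP, §8]. There is a monoidal equivalence $\mathrm{Sp}_{\mathcal X}\simeq\mathrm{Mack}\otimes\mathrm{Sp}$, where $\mathrm{Mack}$ carries Day convolution. In the global case it is natural in $G$, with the functoriality of [L1, Remark 2.32]. The functor $\ell$ is a monoidal reflective localization of $\mathrm{Mack}$ onto $\mathrm{Sp}_{\mathcal X,\ge0}$.

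Put $\mathcal P=(\mathrm{Span}\,\mathcal X)^{\rm op}$, let $y\colon\mathcal P\to\mathrm{Mack}$ be the Yoneda embedding, and put $\sigma=\ell y$. In the equivariant case, $\sigma$ restricts monoidally to $\Sigma^\infty_+$ on $\mathbb F_G$.

**(F4) Tambara models** [CHLL1], [CHLL2], [LLP, §8, in particular Theorems 8.17 and 8.20]. There is an equivalence $\mathrm{Fun}^\times(\mathrm{Bispan}\,\mathbb F,\mathrm{Spc})\simeq\mathrm{CAlg}(\mathrm{CMon})$, compatible with sums and products. The category $\mathrm{Tamb}$ is that of normed algebras in $\mathrm{Mack}$, and group completion is compatible with the norms. Group completion therefore lifts to a reflective localization of $\mathrm{Tamb}$ onto its grouplike objects. These form a category equivalent to $\mathrm{UCom}_{\mathcal X,\ge0}$, compatibly with underlying spectra.

**(F5) Universal properties.** The functor $\mathrm{Spc}_G\to\mathrm{Sp}_G$ is an epimorphism in $\mathrm{CAlg}(\mathrm{Pr}^L)$, since it universally adjoins a zero object and inverts the representation spheres [CMNN, Appendix A].

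If $\mathcal E$ is a presentable, equivariantly stable global category, then evaluation at $\mathbb S$ is an equivalence $\mathrm{Fun}^L_{\rm gl}(\underline{\mathrm{Sp}}_{\rm gl},\mathcal E)\simeq\mathcal E(1)$ [CLL, Theorem 7.3.2]. For a small global category $\mathcal C$, the internal hom $\underline{\mathrm{Fun}}_{\rm gl}(\mathcal C,\mathcal E)$ is again presentable and equivariantly stable, with parametrized colimits computed pointwise [CLL, MW].

**(F6) Lenz's comparison** [L1, Theorems 4.1 and 4.5]. Evaluation at the free orbit is a functor from $\mathrm{Cat}$-valued Mackey functors to $\mathcal S^{BG}$. It has a right adjoint given by right Kan extension, the monoidal Borel construction. Applying $|-|$ levelwise and then $\ell$ to the Borel construction gives $\mathbb K$. In the global case, both the adjunction and this identification are global.

## 3. A test category and the Borel adjunction

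Let $\mathbb A$ be the 1-category of finite posets having a greatest element, with all monotone maps. Colimits over $a$ or $b$ always mean colimits over $\mathbb A^{\rm op}$.

The category $\mathbb A$ is closed under finite products, under forming the poset $c^b$ of monotone maps, and under fixed points of group actions. In particular $\mathbb A^{\rm op}$ is sifted, and so weakly contractible. Write $D^a=\mathrm{Fun}(a,D)$.

**Lemma 1.** Let $D$ be a small category.

1. There is a natural equivalence $\operatorname{colim}_a\mathrm{Map}(a,D)\simeq|D|$.
2. For $F\colon\mathbb A^{\rm op}\to\mathcal E$ with $\mathcal E$ presentable, and $b\in\mathbb A$, projection induces an equivalence $\operatorname{colim}_aF(a)\to\operatorname{colim}_aF(b\times a)$.
3. The maps $|D|\to|D^a|$ and $\operatorname{colim}_a\mathrm{Map}(a,D)\to\operatorname{colim}_a|D^a|$ are equivalences.

*Proof.* (1) The category of simplices of the nerve of any $a\in\mathbb A$ is weakly contractible. Hence $\Delta^{\rm op}\to\mathbb A^{\rm op}$ is cofinal.

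(2) Both sides preserve colimits in $F$, so we may take $F=\mathbb A(-,c)\otimes e$. Then $F(b\times-)=\mathbb A(-,c^b)\otimes e$. Representable presheaves have contractible colimit, which gives the claim.

(3) Evaluation at the greatest element is left adjoint to $D\to D^a$. By (1), the second map is $\operatorname{colim}_{a,b}\mathrm{Map}(a,D)\to\operatorname{colim}_{a,b}\mathrm{Map}(b\times a,D)$, so (2) applies. ∎

We treat three kinds of structure together. Write $\mathcal O(\mathcal V)$ for $\mathcal V$, $\mathrm{Alg}(\mathcal V)$ or $\mathrm{CAlg}(\mathcal V)$, and correspondingly put
$$\mathcal D=\mathrm{Mack},\qquad\mathrm{Alg}(\mathrm{Mack}),\qquad\text{or}\qquad\mathrm{Tamb}.$$

The evaluations $\mathcal D\to\mathrm{Spc}$ at the objects $X\in\mathcal X$ are jointly conservative, and they preserve limits and sifted colimits. Let $t_X$ be the corepresenting objects, and let $\mathcal T$ be the full subcategory they span. It is closed under finite coproducts, and $\mathcal D\simeq\mathrm{Fun}^\times(\mathcal T^{\rm op},\mathrm{Spc})$ [HA, 4.7.3.18]. Call an object of $\mathcal D$ *free* if it is a small coproduct of objects of $\mathcal T$.

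**Proposition 2.** Evaluation at the free orbit is part of an adjunction
$$u\colon\mathcal D\rightleftarrows\mathcal O(\mathrm{CMon})^{BG}:\nu,\qquad \nu(M)(X)\simeq\mathrm{Map}(X,M)^{hG}.$$
Both adjoints commute with forgetting the multiplicative structure. In the additive case, $u$ is monoidal and $uy(X)=PX$. If $Q$ is free, then $uQ$ is a 1-groupoid and the unit $Q\to\nu uQ$ is an equivalence.

*Proof.* Homotopy fixed points for finite groups commute with filtered colimits of 1-groupoids. Once the adjunction and the formula for $\nu$ are known, it therefore suffices to prove the last assertion for $Q\in\mathcal T$.

*Additive case.* First let $G=1$. The lax monoidal functor $\mathrm{Map}_{\mathcal P}(*,-)\colon\mathcal P\to\mathrm{CMon}$ sends $X$ to the groupoid of finite sets over $X$. The monoidal transformation $X\to\mathrm{Map}_{\mathcal P}(*,X)$ of functors on $\mathcal X$ exhibits the target as $PX$. So this functor is strong monoidal and extends $P$. It preserves finite sums, and its colimit-preserving extension is $u$.

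Forming spans commutes with limits [HHLN, 2.18]. Applying $\mathrm{Fun}(BG,-)$ therefore gives, naturally in $G$, a monoidal functor $P\colon\mathcal P\to\mathrm{CMon}^{BG}$. Its colimit-preserving extension is again evaluation at the free orbit. The formula for $\nu$ follows. The unit
$$\mathrm{Span}(X,Y)\to\mathrm{Map}(Y,PX)^{hG}$$
sends $X\leftarrow S\to Y$ to the family of its fibres over $Y$. It is an equivalence by straightening, because the faithful maps in $\mathcal X$ are exactly those whose fibres are finite sets.

*Associative case.* Pass to algebras in the monoidal adjunction just constructed. A free algebra has underlying Mackey functor $\bigoplus_nQ^{\otimes n}$, with $Q$ free in $\mathrm{Mack}$. This is again free in $\mathrm{Mack}$, so the additive case applies.

*Commutative case.* Using (F4), define $u$ by restriction along
$$BG\times\mathrm{Bispan}\,\mathbb F\to\mathrm{Bispan}\,\mathcal X,\qquad S\mapsto G\times S.$$
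It lifts the additive $u$ and preserves sifted colimits.

Here $t_X=\mathrm{Bispan}(X,-)$. So $ut_X$ is the groupoid of diagrams $X\leftarrow S\to S'$ with $S,S'$ finite sets. Such a diagram is the sum, over $s'\in S'$, of the products of the points of $X$ indexed by the fibre $S_{s'}$. Thus the equivariant map $X\to ut_X$ induces an equivalence $P(PX)\to ut_X$ from the free object of $\mathrm{CAlg}(\mathrm{CMon})$ on $X$.

Consequently $u$ preserves finite coproducts in $\mathcal T$, and hence all colimits [HTT, 5.5.8.15]. Its right adjoint is given by the stated formula. The comparison map to the additive $\nu$ is restriction along $PX\to ut_X$, which is an equivalence by the two freeness properties.

Finally, $P(PX)$ is a 1-groupoid. The unit $\mathrm{Bispan}(X,Y)\to\mathrm{Map}(Y,PPX)^{hG}$ sends a bispan to the family of its fibres over $Y$, and is an equivalence by straightening. ∎

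Put $\mathcal R=\mathcal O(\mathcal S_1)^{BG}$ and define
$$N\colon\mathcal R\to\mathcal D,\qquad N(C)=\operatorname{colim}_a\nu\big(\mathrm{Map}(a,C)\big).$$
On groupoids, $N=\nu$. In general $N(C)(X)\simeq|\mathrm{Fun}(X,C)^{hG}|$ by Lemma 1(1).

Thus $N$ inverts $f$ exactly when $|(\varphi^*f)^{hH}|$ is an equivalence for all homomorphisms $\varphi\colon H\to G$ (all injective ones, in the equivariant case). Call such an $f$ a *weak equivalence*.

In the additive case, $\mathrm{Map}(a,-)$ commutes with right Kan extension. So $N$ is the levelwise classifying space of the Borel construction, and $\ell N\simeq\mathbb K$ by (F6). In the global case this is an equivalence of global functors. Indeed, a global functor into $\mathrm{CMon}^\flat$ is determined by its value at $G=1$ [L1, Example 2.8], so our $u$ is the global functor of (F6), restricted to spaces.

The functor $\nu$ is lax monoidal, being right adjoint to a monoidal functor. The functors $\mathrm{Map}(a,-)$ are lax monoidal by (F2). Sifted colimits of lax monoidal functors to $\mathrm{Mack}$ are computed pointwise. Hence $N$ and $\ell N$ are lax monoidal, naturally in $G$ in the global case. This is the structure meant in Theorem A.

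## 4. A multiplicative homotopy colimit

Give $\mathcal V=\mathrm{Fun}(\mathbb A^{\rm op},\mathcal S)$ the pointwise tensor product.

**Proposition 3.** There are a lax monoidal functor $T\colon\mathcal V\to\mathcal S$ and a monoidal transformation $\varepsilon\colon T\circ\mathrm{const}\to\mathrm{id}_{\mathcal S}$ with the following properties.

1. If all $Z(a)$ are 1-categories, so is $T(Z)$.
2. For every finite group $H$ and $Z\in\mathcal V^{BH}$, there is a natural equivalence $\operatorname{colim}_a|Z(a)^{hH}|\simeq|T(Z)^{hH}|$.
3. For $C\in\mathcal S^{BH}$, the map $|\varepsilon_C^{hH}|$ is an equivalence.

Concretely, an object of $T(Z)$ is a finite family $(a_i,\ x_i\in Z(a_i))_{i\in I}$. A morphism to $(b_j,y_j)_{j\in J}$ consists of a map $\psi\colon I\to J$, maps $f_i\colon b_{\psi(i)}\to a_i$, and maps $\bigoplus_{\psi(i)=j}f_i^*x_i\to y_j$. The sum is concatenation, and the pairings are indexed by products of posets. The proof constructs this structure coherently.

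*Proof.* **Step 1: cartesian structures.** The functor $U$ identifies the full suboperad of $\mathcal S$ on the cartesian monoidal categories with the following operad. Its objects are categories with finite products, and its multimorphisms are functors preserving finite products in each variable.

Indeed, the internal hom of $\mathcal S$ is the category of monoidal functors with its pointwise structure. Between cartesian monoidal categories, this is the category of product-preserving functors [HA, §2.4.1], and it is again cartesian. The claim follows by induction on the number of variables. The dual statement holds for cocartesian monoidal categories.

**Step 2: construction of $T$.** The functor $a\mapsto P_a=P(\mathbb A(-,a))$ is monoidal from $(\mathbb A,\times)$ to $\mathcal V$. Let $\mathsf M^{\rm op}\subset\mathcal V$ be the full subcategory of finite direct sums of the $P_a$. It is monoidal and semiadditive, and its tensor product preserves sums in each variable.

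The inclusion of $\mathsf M^{\rm op}$ and the functor $\mathrm{const}\circ P$ determine a monoidal left adjoint
$$\mathrm{Fun}(\mathsf M,\mathrm{Cat})=\mathrm{Fun}(\mathsf M,\mathrm{Spc})\otimes\mathrm{Cat}\to\mathcal V,$$
where the source carries Day convolution. Its right adjoint $h$ is lax monoidal and satisfies
$$h(Z)\Big(\bigoplus_iP_{a_i}\Big)=\prod_iUZ(a_i).$$

Let $E(Z)\to\mathsf M$ be the cocartesian fibration classified by $h(Z)$. By [R, Theorem B], unstraightening is a $\mathrm{Cat}$-linear monoidal equivalence. Its target is the suboperad of $\mathrm{Cat}_{/\mathsf M}$ consisting of cocartesian fibrations and multimorphisms that preserve cocartesian edges in each variable. So $E\colon\mathcal V\to\mathrm{Cat}$ is lax monoidal. Its pairings cover the tensor product of $\mathsf M$ and preserve cocartesian edges.

Since $h(Z)$ preserves finite products, $E(Z)$ has finite products. A finite cone is a product cone exactly when it covers a product cone and its legs are cocartesian. Hence the functors $E(f)$ preserve finite products, and the pairings do so in each variable. By Step 1, $E$ lifts to a lax monoidal functor $\mathcal V\to\mathcal S$.

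The zero object is the terminal commutative algebra in $\mathcal V$. So $E$ has a monoidal transformation to the constant functor at $E(0)=(\mathsf M,\oplus,\otimes)\in\mathrm{CAlg}(\mathcal S)$.

Let $\mathsf F$ be the free finite coproduct completion of $\mathbb A^{\rm op}$. It is the 1-category of finite families $(a_i)$. Extend $\times$ to a tensor product on $\mathsf F$ that preserves coproducts in each variable. Then $\mathbb A^{\rm op}\to\mathsf M$ extends to a monoidal, coproduct-preserving functor $\mathsf F\to\mathsf M$ [HA, §4.8.1].

The sum on $\mathsf M$ is cocartesian as well as cartesian. By Step 1, $\mathsf F\to\mathsf M$ is therefore a map in $\mathrm{CAlg}(\mathcal S)$. Define
$$T(Z)=\mathsf F\times_{\mathsf M}E(Z),$$
the pullback in the category of lax monoidal functors $\mathcal V\to\mathcal S$.

The underlying category of $T(Z)$ is a cocartesian fibration over $\mathsf F$ with fibres $\prod_iZ(a_i)$. This proves (1). Its restriction to $\mathbb A^{\rm op}\subset\mathsf F$ is classified by $UZ$.

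**Step 3: fixed points.** Let $H$ act on $Z$. Then $T(Z)^{hH}\to\mathrm{Fun}(BH,\mathsf F)$ is a cocartesian fibration, being a limit of such along functors that preserve cocartesian edges. Let
$$j\colon\mathbb A^{\rm op}\to\mathrm{Fun}(BH,\mathsf F)$$
send $a$ to the one-element family with trivial action. The pullback of the fibration along $j$ is classified by $a\mapsto Z(a)^{hH}$.

The functor $j$ has a left adjoint, namely
$$(a_i)_{i\in I}\longmapsto\Big(\prod_ia_i\Big)^H.$$
Indeed, an equivariant map $(a_i)\to j(b)$ is a monotone map $b\to\prod_ia_i$ that lands in the fixed points. Hence $j$ is cofinal.

The classifying space of a cocartesian fibration is the colimit of the classifying spaces of its fibres [HTT, §3.3.4]. This proves (2).

**Step 4: the augmentation.** The sum on $T(Z)$, the pairings, and the functors $T(f)$ all preserve cocartesian edges. Localization of categories commutes with finite products [HA, 4.1.7.2]. Using the diagram description in (F2), we may therefore invert the cocartesian edges in every $T(\mathrm{const}\,C)$. This gives a lax monoidal functor $\Lambda\colon\mathcal S\to\mathcal S$ and a monoidal transformation $T\circ\mathrm{const}\to\Lambda$.

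The inclusion of the fibre over the tensor unit $*\in\mathsf F$ gives a monoidal transformation
$$\iota\colon UC\to UT(\mathrm{const}\,C)\to U\Lambda C.$$
By [HTT, 3.3.4.3] and the cofinality of $j$ for $H=1$, we have $U\Lambda C\simeq\operatorname{colim}_aUC$. Since $\mathbb A$ is weakly contractible, $\iota$ is an equivalence.

In particular $\Lambda$ preserves finite products. By (F1), $\iota$ lifts to an equivalence of plain functors $\tilde\iota\colon\mathrm{id}\simeq\Lambda$. So $\Lambda$ preserves colimits.

The monoidal transformation $\mathrm{id}\to UP\to U\Lambda P$ is adjoint to a monoidal transformation $P\to\Lambda P$. Its underlying transformation is $\tilde\iota P$, so it is an equivalence. Hence the structure maps of $\Lambda$ are equivalences on the unit and on pairs of objects in the image of $P$. That image generates $\mathcal S$ under colimits, so $\Lambda$ is strong monoidal.

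Thus $\Lambda$ is an endomorphism of $\mathrm{Cat}\otimes\mathrm{CMon}$ in $\mathrm{CAlg}(\mathrm{Pr}^L)_{\mathrm{Cat}/}$. Since $\mathrm{CMon}$ is idempotent, $\Lambda$ is monoidally equivalent to the identity. Define $\varepsilon$ as the composite $T\circ\mathrm{const}\to\Lambda\simeq\mathrm{id}$.

By Step 3, the fibre inclusion $UC\to UT(\mathrm{const}\,C)$ induces an equivalence on $|(-)^{hH}|$. Its composite with $\varepsilon$ is a natural equivalence of categories. This proves (3). ∎

## 5. Proof of Theorem B

Since $T$ and $\varepsilon$ are compatible with the monoidal structures, they induce a functor $T\colon\mathrm{Fun}(\mathbb A^{\rm op},\mathcal R)\to\mathcal R$ and a natural weak equivalence $\varepsilon\colon T(\mathrm{const}\,C)\to C$ in $\mathcal R$.

The inclusions $Z(a)\to T(Z)$ are not morphisms in $\mathcal R$. The next lemma shows that $T$ nevertheless computes colimits compatibly with all transfers, products and norms.

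**Lemma 4.** There is a natural equivalence $NT(Z)\simeq\operatorname{colim}_aN(Z(a))$ in $\mathcal D$.

*Proof.* The projections give maps of diagrams $\mathrm{const}\,Z(b)\to Z(b\times-)\leftarrow Z$, natural in $b$ and $Z$. We obtain a zigzag in $\mathcal D$:
$$\operatorname{colim}_bN(Z(b))\xleftarrow{\ \varepsilon\ }\operatorname{colim}_bNT(\mathrm{const}\,Z(b))\to\operatorname{colim}_bNT(Z(b\times-))\leftarrow\operatorname{colim}_bNT(Z).$$
The first map is an equivalence, and the last term is $NT(Z)$.

For the other two maps, evaluate at $\varphi\colon H\to G$ and put $F(a)=|(\varphi^*Z(a))^{hH}|$. By Proposition 3(2), they become
$$\operatorname{colim}_{a,b}F(b)\to\operatorname{colim}_{a,b}F(b\times a)\leftarrow\operatorname{colim}_{a,b}F(a).$$
Both are equivalences by Lemma 1(2). ∎

**Lemma 5.** Let $J$ be a small 1-category and $M\colon J\to\mathcal D$ a functor. There is a functor $Q\colon J\times\mathbb A^{\rm op}\to\mathcal D$ with free values such that $\operatorname{colim}_aQ(-,a)\simeq M$.

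*Proof.* The category $\mathrm{Fun}(J,\mathcal D)$ is a reflective localization of presheaves on $J^{\rm op}\times\mathcal T$. The representable presheaves localize to the functors $\coprod_{J(j,-)}t$, which have free values.

Every presheaf is the realization of a simplicial object whose terms are coproducts of representables [HTT, 5.5.8.13]. So $M$ is the realization of a simplicial object $Q_\bullet$ with all $Q_m(j)$ free.

Restrict $Q_\bullet$ to $\Delta_{\rm inj}^{\rm op}$, which does not change the colimit [HTT, 6.5.3.7]. Then left Kan extend to $\mathbb A^{\rm op}$, which does not change it either. Every monotone map $a\to[n]$ factors uniquely as a surjection $a\to[m]$ followed by an injection. So the value of the Kan extension at $a$ is $\coprod_{a\twoheadrightarrow[m]}Q_m$, which has free values. ∎

Let $\mathcal R^{\rm gpd}\subset\mathcal R$ be the full subcategory of groupoids. Put $\mathcal G=\mathrm{Fun}(\mathbb A^{\rm op},\mathcal R^{\rm gpd})$ and
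$$L\colon\mathcal G\to\mathcal D,\qquad L(Z)=\operatorname{colim}_a\nu Z(a).$$

**Proposition 6.** The functor $L$ is a Dwyer–Kan localization. Every diagram in $\mathcal D$ indexed by a small 1-category lifts along $L$.

*Proof.* Given a diagram $M$, take $Q$ as in Lemma 5. By Proposition 2, $uQ$ is a lift of $M$.

Let $W$ be the class of maps inverted by $L$, and consider the simplicial space
$$[n]\mapsto|\mathrm{Fun}([n],\mathcal G)^W|.$$
The superscript means that we keep only the transformations with components in $W$. By [MG, Theorem 3.8], the associated complete Segal space is the nerve of $\mathcal G[W^{-1}]$. It therefore suffices to show that the fibre $\mathcal F_M$ of $\mathrm{Fun}([n],\mathcal G)\to\mathrm{Fun}([n],\mathcal D)$ over each $M$ is weakly contractible. We have just seen that it is nonempty.

*Claim.* For a small 1-category $J$, any two functors $Z,Z'\colon J\to\mathcal F_M$ are connected by a span of natural transformations.

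Regard $Z$ and $Z'$ as functors on $J'=J\times[n]\times\mathbb A^{\rm op}$. They come with maps $\nu Z\to M\leftarrow\nu Z'$ that exhibit $M$ as their colimit over $\mathbb A^{\rm op}$. Put $B=\nu Z\times_M\nu Z'$. Pullbacks and sifted colimits in $\mathcal D$ are computed in spaces, where colimits are universal. Since $\mathbb A^{\rm op}$ is sifted,
$$\operatorname{colim}_aB(a)\simeq\operatorname{colim}_{a,b}\big(\nu Z(a)\times_M\nu Z'(b)\big)\simeq M.$$

Apply Lemma 5 to $B\colon J'\to\mathcal D$, and restrict to the diagonal of the two copies of $\mathbb A^{\rm op}$. This gives $Q\colon J'\to\mathcal D$ with free values, together with a map $Q\to B$. By siftedness, this map is an equivalence on colimits over $\mathbb A^{\rm op}$.

By Proposition 2, the diagram $uQ$ with the map $\nu uQ\simeq Q\to M$ is a functor $J\to\mathcal F_M$. The adjoints of $Q\to\nu Z$ and $Q\to\nu Z'$ form a span $Z\leftarrow uQ\to Z'$ over $M$. This proves the claim.

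Taking $Z'$ constant shows that every functor from a small 1-category to $\mathcal F_M$ is null-homotopic on classifying spaces. Represent $\mathcal F_M$ by a quasi-category. Every map from a sphere to its realization factors through a finite simplicial subset. Up to homotopy, it then factors through the nerve of the 1-category of simplices of that subset. So every such map is null-homotopic, and $\mathcal F_M$ is weakly contractible. ∎

*Proof of Theorem B.* Define $\mathrm{Sing}\colon\mathcal R\to\mathcal G$ by $\mathrm{Sing}(C)(a)=\mathrm{Map}(a,C)$. Then $L\circ\mathrm{Sing}=N$ by definition, and $NT\simeq L$ on $\mathcal G$ by Lemma 4.

There is a natural zigzag in $\mathcal R$:
$$T(\mathrm{Sing}\,C)\to T(a\mapsto C^a)\leftarrow T(\mathrm{const}\,C)\xrightarrow{\ \varepsilon\ }C.$$
It consists of weak equivalences. For the first two maps, use Proposition 3(2) and apply Lemma 1(3) to the categories $D=(\varphi^*C)^{hH}$.

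Let $\gamma\colon\mathcal R\to\mathcal R'$ be the localization at the weak equivalences, and let $\bar N\colon\mathcal R'\to\mathcal D$ be induced by $N$. Since $NT\simeq L$, Proposition 6 gives $\bar T\colon\mathcal D\to\mathcal R'$ with $\bar TL\simeq\gamma T$. Then
$$\bar N\bar TL\simeq L,\qquad \bar T\bar N\gamma\simeq\gamma\,T\,\mathrm{Sing}\simeq\gamma.$$
So $\bar N$ and $\bar T$ are inverse equivalences, and $N$ is a localization. Diagrams indexed by small 1-categories lift along $N$, because they lift along $L\simeq NT$.

Now compose $N$ with the reflective localization $\mathrm{Alg}(\mathrm{Mack})\to\mathrm{Alg}(\mathrm{Sp}_{\mathcal X,\ge0})$ from (F3), or $\mathrm{Tamb}\to\mathrm{UCom}_{\mathcal X,\ge0}$ from (F4). On underlying spectra the composite is $\ell N\simeq\mathbb K$.

Every morphism of $\mathcal D$ lifts along $N$. So a functor on $\mathcal D$ inverts the maps inverted by group completion exactly when its composite with $N$ inverts the $\mathbb K$-equivalences. The composite is therefore again a localization. Diagrams lift because its target is a full subcategory of $\mathcal D$. ∎

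## 6. Proof of Theorem A

We return to the additive case, so $\mathcal R=\mathcal S_1^{BG}$. Write $K=\ell N$. By §3, $K$ is equivalent to classical K-theory. The functor $P\colon\mathcal P\to\mathcal R$ is monoidal, and Proposition 2 gives monoidal equivalences $NP\simeq y$ and $KP\simeq\sigma$. The latter defines the canonical $\eta$.

### Reduction to spans

Call a functor $F$ on $\mathcal R^n$ *homotopy invariant* if it inverts $(C_1,\dots,C_n)\to(C_1^a,\dots,C_n^a)$ for all $a\in\mathbb A$.

**Lemma 7.**

1. The functor $(C_1,\dots,C_n)\mapsto K(C_1\otimes\dots\otimes C_n)$ is homotopy invariant.
2. Let $\mathcal E$ be presentable, let $\Theta\colon\mathrm{Mack}^n\to\mathcal E$ preserve sifted colimits, and let $F\colon\mathcal R^n\to\mathcal E$ be homotopy invariant. Then restriction along $P^n$ is an equivalence
$$\mathrm{Nat}(\Theta N^n,F)\to\mathrm{Nat}(\Theta y^n,FP^n).$$
Here $N^n$, $y^n$ and $P^n$ denote $n$-fold products of functors.

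*Proof.* (1) Call a morphism $C\to D^{[1]}$ in $\mathcal R$ a homotopy between its two ends. Since $D\to D^{[1]}$ is a weak equivalence, $N$ sends the two ends to equivalent maps. Tensoring with an object $C'$ preserves homotopies, by means of the map $D^{[1]}\otimes C'\to(D\otimes C')^{[1]}$.

Evaluation at the greatest element $t\in a$ is a retraction of $C\to C^a$. The inequality $\mathrm{id}_a\le\mathrm{const}_t$ gives a homotopy between the identity of $C^a$ and the other composite. Hence $N$ inverts $C\otimes C'\to C^a\otimes C'$. Apply this to one variable at a time.

(2) We use a version of Suslin's construction. For $\Phi\colon\mathcal R^n\to\mathcal E$, put
$$(\mathsf H\Phi)(C_1,\dots,C_n)=\operatorname{colim}_a\Phi(C_1^a,\dots,C_n^a).$$
There is a natural map $\Phi\to\mathsf H\Phi$. Both induced maps $\mathsf H\Phi\to\mathsf H\mathsf H\Phi$ are equivalences, by Lemma 1(2). So $\mathsf H$ is a reflective localization [HTT, 5.2.7.4], and $F$ is local.

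Let $\nu_0(C)=\nu(C^\simeq)$ and $\Phi=\Theta\nu_0^n$. Then $\Theta N^n\simeq\mathsf H\Phi$, so
$$\mathrm{Nat}(\Theta N^n,F)\simeq\mathrm{Nat}(\Phi,F).$$
The map $\Phi\to\mathsf H\Phi$ is an equivalence on the image of $P^n$, which consists of groupoids. It remains to see that $\Phi$ is left Kan extended along $P^n$.

We have $\mathrm{Map}(PX,C)\simeq\mathrm{Map}(yX,\nu_0C)$. So the category $\mathcal P_{/C}$ of pairs $(X,\,PX\to C)$ is the category of elements of $\nu_0C$, and the colimit of $y$ over it is $\nu_0C$. This category has finite coproducts, so it is sifted. Since $\Theta$ preserves sifted colimits, $\Phi$ satisfies the pointwise formula for the left Kan extension. ∎

For a fixed $G$, apply Lemma 7 with $\Theta=\ell(-\otimes\dots\otimes-)$. By (F2), the restriction map
$$\mathrm{Day}(\mathcal R,\mathrm{Sp}_{\mathcal X})\to\mathrm{Day}(\mathcal P,\mathrm{Sp}_{\mathcal X})$$
induces equivalences $\mathrm{Mul}(K,\dots,K;K)\simeq\mathrm{Mul}(\sigma,\dots,\sigma;\sigma)$ in every arity.

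For monoidal global categories $\mathcal C,\mathcal E$, define $\mathrm{Day}_{\rm gl}(\mathcal C,\mathcal E)$ as the end of the fibrewise Day operads. This is the limit of the operads $\mathrm{Day}(\mathcal C(G),\mathcal E(H))$ over the twisted arrows $f\colon H\to G$ of $\mathrm{Glo}$. Its objects are global functors, and its commutative algebras are lax monoidal global functors. Its multimorphisms are given by the formula of (F2), with global natural transformations.

Apply Lemma 7 to each term of this limit, with $\Theta=f^*\ell(-\otimes\dots\otimes-)$ and $F=f^*K(-\otimes\dots\otimes-)$. This gives the same equivalences of multimorphism spaces in the global setting.

In both settings, restriction is therefore an equivalence between the full suboperads on the objects equivalent to $K$ and to $\sigma$. Passing to commutative algebras proves the following.

**Corollary 8.** Restriction along $P$ is an equivalence from lax monoidal functors with underlying functor equivalent to $K$, to lax monoidal functors with underlying functor equivalent to $\sigma$. This holds for a fixed $G$ and for global functors. ∎

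### Proof of Theorem A(1)

The categories $\mathcal P$ for varying $G$ form a global category $\underline{\mathcal P}$. Identify groupoids with $G$-action with groupoids over $BG$. Then $\underline{\mathcal P}$ has global coproducts: the left adjoint $f_!$ of restriction is given by postcomposition [L1, Lemma 2.31 and Remark 2.32]. The functor $\sigma$ preserves them.

Let $\mathcal E$ be presentable and equivariantly stable. By (F3), a global functor $\underline{\mathcal P}\to\mathcal E$ that preserves finite sums fibrewise extends uniquely to a fibrewise colimit-preserving functor on $\underline{\mathrm{Sp}}_{\rm gl}$. The extension commutes with the $f_!$ exactly when the original functor does, since this can be checked on generators. In that case it is a global left adjoint [L1, Lemma 2.13]. So by (F5), evaluation at the point is an equivalence
$$\{\text{global functors }\underline{\mathcal P}\to\mathcal E\text{ preserving global coproducts}\}\simeq\mathcal E(1).\tag{$*$}$$

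Put $\sigma_n(X_1,\dots,X_n)=\sigma(X_1\times\dots\times X_n)$. Since $\sigma$ is strong monoidal, its space $\mathrm{Mul}_n$ of $n$-ary operations is $\mathrm{End}(\sigma_n)$. For $n\ge1$, regard $\sigma_n$ as a global functor
$$\underline{\mathcal P}\to\underline{\mathrm{Fun}}_{\rm gl}(\underline{\mathcal P}^{n-1},\underline{\mathrm{Sp}}_{\rm gl}).$$
It preserves global coproducts, by base change and the projection formula $f_!(X\times f^*Y)\simeq f_!X\times Y$ for groupoids.

By $(*)$, setting one variable equal to the point is an equivalence $\mathrm{End}(\sigma_n)\to\mathrm{End}(\sigma_{n-1})$. In operadic terms, inserting the unit $e\in\mathrm{Mul}_0$ into any slot is an equivalence $\mathrm{Mul}_n\to\mathrm{Mul}_{n-1}$.

Let $m_n\in\mathrm{Mul}_n$ correspond to $e$ under the resulting equivalence $\mathrm{Mul}_n\simeq\mathrm{Mul}_0$. By two-out-of-three, inserting $m_n$ into any slot is an equivalence $\mathrm{Mul}_{k+1}\to\mathrm{Mul}_{k+n}$. Thus the full suboperad on the objects equivalent to $\sigma$ is a monoidal category in which every object is equivalent to the unit $\mathbf 1$.

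Now let $R$ be a commutative algebra, in any monoidal category, whose underlying object is equivalent to $\mathbf 1$. By the unit law, its unit map $\mathbf 1\to R$ has a left inverse. Since $\pi_0\mathrm{End}(\mathbf 1)$ is commutative, the unit map is an equivalence. So $R$ is an initial algebra.

The category of commutative algebras in our suboperad is therefore nonempty and consists of initial objects. It is thus contractible, and Corollary 8 completes the proof. ∎

### Proof of Theorem A(2)

By Corollary 8, we may instead consider pairs $(F,\eta)$ of the following kind. The functor $F\colon\mathcal P\to\mathrm{Sp}_G$ is lax monoidal with underlying functor equivalent to $\sigma$, and $\eta\colon\Sigma^\infty_+\to F|_{\mathbb F_G}$ is monoidal.

We first show that $\eta$ is an equivalence. Choose an equivalence of plain functors $F\simeq\sigma$. Then $\eta$ becomes a natural endomorphism $z$ of $\Sigma^\infty_+$ on $\mathbb F_G$. It satisfies
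$$z_{X\times Y}\simeq\mu_{X,Y}\circ(z_X\otimes z_Y),\tag{$**$}$$
where $\mu$ is the structure map of $F$. Moreover $z_*$ is the unit map of the algebra $F(*)\simeq\mathbb S$, so it is an equivalence by the observation in the previous proof.

Geometric fixed points are monoidal and jointly conservative, and $\Phi^H\Sigma^\infty_+X=\Sigma^\infty_+X^H$ is a finite sum of $0$-spheres. It therefore suffices to show that $z$ acts injectively on
$$H_0(\Phi^H\Sigma^\infty_+X;k)=k[X^H]$$
for every $H\le G$ and every finite prime field $k$.

Write $X^H=\mathrm{Hom}_G(G/H,X)$ and $W=\mathrm{Aut}_G(G/H)$. By the Yoneda lemma there are $c_w\in k$, independent of $X$, with $z(v)=\sum_{w\in W}c_w\,vw$. Since $z_*$ is invertible, some $c_w$ is nonzero.

Suppose $z_X(v)=0$. Then $(**)$ with $Y=G/H$ gives
$$0=z_{X\times G/H}(v\otimes\mathrm{id})=\sum_{w\in W}c_w\,vw\otimes w\qquad\text{in }k[X^H]\otimes k[W].$$
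So $c_w\,vw=0$ for every $w$, and hence $v=0$. Thus $\eta$ is an equivalence.

Every object of $\mathcal P$ comes from $\mathbb F_G$, so $F$ is strong monoidal. It also preserves finite sums, because $\sigma$ does. Our pairs therefore form a nonempty union of components of a larger space of pairs. These consist of a sum-preserving monoidal functor $\mathcal P\to\mathrm{Sp}_G$, and a monoidal equivalence between $\Sigma^\infty_+$ and its restriction to $\mathbb F_G$.

We have $\mathrm{Spc}_G\simeq\mathrm{Fun}^\times(\mathbb F_G^{\rm op},\mathrm{Spc})$. By (F3) and the universal property of Day convolution, the larger space is thus the space of endomorphisms of $\mathrm{Sp}_G$ in $\mathrm{CAlg}(\mathrm{Pr}^L)_{\mathrm{Spc}_G/}$. This is contractible by (F5). ∎

## References

- [BDRR] N. Baas, B. Dundas, B. Richter, J. Rognes, *Ring completion of rig categories*, arXiv:0706.0531.
- [BGS] C. Barwick, S. Glasman, J. Shah, *Spectral Mackey functors and equivariant algebraic K-theory (II)*, arXiv:1505.03098.
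- [CHLL1] B. Cnossen, R. Haugseng, T. Lenz, S. Linskens, *Homotopical commutative rings and bispans*.
- [CHLL2] B. Cnossen, R. Haugseng, T. Lenz, S. Linskens, *Normed equivariant ring spectra and higher Tambara functors*, arXiv:2407.08399.
- [CLL] B. Cnossen, T. Lenz, S. Linskens, *Parametrized stability and the universal property of global spectra*.
- [CMNN] D. Clausen, A. Mathew, N. Naumann, J. Noel, *Descent and vanishing in chromatic algebraic K-theory via group actions*.
- [EH] E. Elmanto, R. Haugseng, *On distributivity in higher algebra I*, arXiv:2010.15722.
- [El] A. Elmendorf, *Multiplicativity in Mandell's inverse K-theory*, arXiv:2110.07512.
- [GGN] D. Gepner, M. Groth, T. Nikolaus, *Universality of multiplicative infinite loop space machines*, Algebr. Geom. Topol. 15 (2015).
- [GM] B. Guillou, J. P. May, *Equivariant iterated loop space theory and permutative G-categories*, Algebr. Geom. Topol. 17 (2017).
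- [GMMO] B. Guillou, J. P. May, M. Merling, A. Osorno, *Multiplicative equivariant K-theory and the Barratt–Priddy–Quillen theorem*, Adv. Math. (2023).
- [HA] J. Lurie, *Higher Algebra*.
- [HHLN] R. Haugseng, F. Hebestreit, S. Linskens, J. Nuiten, *Two-variable fibrations, factorisation systems and ∞-categories of spans*.
- [Hi] V. Hinich, *Dwyer–Kan localization revisited*, Homology Homotopy Appl. 18 (2016).
- [HR] K. Hilman, M. Ramzi, *Equivariant localizing motives and multiplicative norms on algebraic K-theory*, arXiv:2603.15873.
- [HTT] J. Lurie, *Higher Topos Theory*.
- [JY] N. Johnson, D. Yau, *Multifunctorial inverse K-theory*, arXiv:2109.01430.
- [L1] T. Lenz, *Mackey functors and classical equivariant K-theory*, arXiv:2508.11525.
- [L2] T. Lenz, *G-global homotopy theory and algebraic K-theory*, Mem. Amer. Math. Soc. (2025).
- [LLP] T. Lenz, S. Linskens, P. Pützstück, *Norms in equivariant homotopy theory*, arXiv:2503.02839.
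- [Mc] D. Manco, *A coherence theorem for pseudo symmetric multifunctors*, arXiv:2311.00150.
- [Md] M. Mandell, *An inverse K-theory functor*, Doc. Math. 15 (2010).
- [Me] M. Merling, *Equivariant algebraic K-theory of G-rings*, Math. Z. 285.
- [MG] A. Mazel-Gee, *The universality of the Rezk nerve*, Algebr. Geom. Topol. 19 (2019).
- [MW] L. Martini, S. Wolf, *Colimits and cocompletions in internal higher category theory*, and *Presentable categories internal to an ∞-topos*.
- [R] M. Ramzi, *A monoidal Grothendieck construction for ∞-categories*, arXiv:2209.12569.
- [Sc] S. Schwede, *Global algebraic K-theory*, J. Topol. 15 (2022).
- [Sh] K. Shimakawa, *Uniqueness of products in higher algebraic K-theory*, Publ. RIMS 24 (1988).
- [T1] R. Thomason, *First quadrant spectral sequences in algebraic K-theory via homotopy colimits*, Comm. Algebra 10 (1982).
- [T2] R. Thomason, *Symmetric monoidal categories model all connective spectra*, Theory Appl. Categ. 1 (1995).
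- [Y1] D. Yau, *Multifunctorial equivariant algebraic K-theory*, arXiv:2404.02794.
- [Y2] D. Yau, *The Grothendieck construction of bipermutative-indexed categories and pseudo symmetric inverse K-theory*, arXiv:2302.00729.
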